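\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\ceil}[1]{\lceil#1\rceil}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\Reals}{\mathbb{R}}
\newcommand*{\hx}{\hat{x}}
\newcommand*{\hy}{\hat{y}}
\newcommand*{\hw}{\hat{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clai}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Deterministic online unique-maximum and\\
       conflict-free coloring for intervals and halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Points arrive one by one, and each must be given a permanent color on
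arrival. The coloring is conflict-free with respect to a family of ranges
if every range that contains a point contains some color exactly once. It is
unique-maximum if the largest color in the range always has this property.
For intervals on a line, we give a deterministic algorithm that maintains a
unique-maximum coloring of $n$ points with $O(\log n)$ colors. This is
optimal up to a constant factor for both kinds of coloring, and it closes
the gap between $\Omega(\log n)$ and $O(\log^2 n)$ that had been open since
2005. For halfplanes and for unit disks, where randomized algorithms use
$O(\log n)$ colors, we show that a deterministic algorithm needs $n$ colors
for a unique-maximum coloring and $\Omega(\sqrt n)$ colors for a
conflict-free coloring.
\end{abstract}

\section{Introduction}

A finite point set $P$ and a family $\mathcal R$ of \emph{ranges}, such as
intervals, halfplanes or disks, define a hypergraph. Its vertices are the
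points of $P$, and its hyperedges are the non-empty sets $P\cap R$ with
$R\in\mathcal R$. We consider two ways of coloring such a hypergraph with
positive integers.

\begin{defi}
A coloring of $P$ is \emph{unique-maximum} with respect to $\mathcal R$ if
in every hyperedge exactly one point has the largest color of that
hyperedge.
\end{defi}

\begin{defi}
A coloring of $P$ is \emph{conflict-free} with respect to $\mathcal R$ if
every hyperedge has a point whose color is shared by no other point of that
hyperedge.
\end{defi}

The first condition implies the second. Conflict-free colorings were
introduced by Even, Lotker, Ron and Smorodinsky \cite{ELRS} to model the
assignment of frequencies to base stations; see \cite{survey} for a survey.
Cheilaris, Keszegh and P\'alv\"olgyi \cite{CKP} compared the two notions in
general hypergraphs and in the hypergraphs formed by the paths of a tree,
and proposed comparing them for geometric ranges as well. The simplest
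geometric case, points on a line with respect to intervals, is also the
simplest tree, namely the path. There both colorings need exactly
$\floor{\log_2 n}+1$ colors for $n$ points \cite{ELRS,CKP}.

In a growing network, one would like to add a station without changing the
frequencies of the others. This leads to the \emph{online} problem of Fiat
et al.\ \cite{Fiat,Chenetal}. Distinct points are presented one at a time.
The algorithm must color each point before it sees the next one, it may
never change a color, and the coloring must be conflict-free (or
unique-maximum) after every step. The following was known about this
problem.

\begin{itemize}
\item[(a)]
For intervals, a deterministic algorithm with $O(\log^2 n)$ colors was given
in \cite{Fiat,Chenetal}, and the analysis of that algorithm is tight.
A bound of $O(\log n)$ was reached only in easier models: with
randomization against an oblivious adversary, who fixes the input before
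seeing any color \cite{Chen,Chenetal,BCOS}; when the final rank of each
point is revealed on arrival \cite{BCS}; and when points may be recolored
\cite{BCOS}. Smorodinsky calls closing the gap between $\Omega(\log n)$ and
$O(\log^2 n)$ a major open problem \cite[Problem~10]{survey}.
\item[(b)]
In the plane, $n$ colors may be needed for disks of arbitrary radii
\cite{Chenetal}. For halfplanes and for unit disks, randomized algorithms
use $O(\log n)$ colors with high probability against an oblivious adversary
\cite{CKS,BCOS}. To our knowledge, it was not known whether a deterministic
algorithm can do equally well for these two families.
\end{itemize}

\subsection*{Our results}

Our main result settles the problem for intervals. In
section~\ref{sec:intervals} we give a deterministic online algorithm that
maintains a unique-maximum coloring with $O(\log n)$ colors
(theorem~\ref{thm:main}). Hence the optimal number of colors is
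$\Theta(\log n)$ for both kinds of coloring. The algorithm does not need to
know $n$, and it uses only the relative order of the points. It can also be
read as a deterministic skip list in which insertions never change the
height of an existing element (remark~\ref{rem:skiplist}).

In section~\ref{sec:halfplanes} we show that the randomized algorithms for
halfplanes and unit disks have no deterministic counterpart. Every
deterministic online algorithm can be forced to use $n$ colors if it
maintains a unique-maximum coloring, and at least $\sqrt{2n}-\frac12$ colors
if it maintains a conflict-free coloring (theorem~\ref{thm:halfplanes}).

Section~\ref{sec:conclusion} lists some questions that remain.

\subsection{Preliminaries}

All logarithms have base $2$, and $(t)_+$ denotes $\max(t,0)$. We will often
use that
\begin{equation}\label{eq:super}
 (s-r)_+ + (t-r)_+ \le (s+t-r)_+ \qquad\text{for all } r,s,t\ge 0.
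\end{equation}
A standard argument allows us to assume that $n$ is known.

\begin{obs}\label{obs:phases}
Suppose that for every $N$ there is a deterministic online unique-maximum
algorithm that colors up to $N$ points with at most $C\log(2N)$ colors. Then
there is a single such algorithm that uses $O(\log n)$ colors on the first
$n$ points, for every $n\ge2$.
\end{obs}
\begin{proof}
Work in phases $t=0,1,2,\dots$. In phase $t$, color the next $2^{2^t}$ points
as if there were no others, with colors larger than all earlier ones. The
largest color in a range comes from the last phase that has a point in the
range, so it occurs once. If the $n$th point belongs to phase $t\ge1$, then
$2^{t-1}<\log n$, and at most $\sum_{s\le t}C(2^s+1)=O(\log n)$ colors have
been used.
\end{proof}

\section{Intervals}\label{sec:intervals}

Like the algorithm of \cite{Fiat,Chenetal}, ours gives each point one of
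$O(\log n)$ \emph{levels}, and each level has its own colors. A \emph{run}
is a maximal set of points of one level with no point of a higher level
between them. We also take from \cite{Fiat,Chenetal} the idea that splitting
a run pays for sending a point to a higher level. In their algorithm a run
can be long, and so each level needs $O(\log n)$ colors. We will keep every
run at three points or fewer.

The difficulty is that a point arriving at the end of a full run can neither
join it nor split it. We must prevent the adversary from creating a place
where this happens at nearly all levels at once. For this purpose the
algorithm sometimes refuses to extend a run that still has room, and a
system of weights decides when it does so.

\subsection{Levels and blocks}

Fix a positive integer $m$, and suppose that each point of a finite set
$P\subset\Reals$ has a level in $\{1,\dots,m\}$.

\begin{defi}
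For $0\le j\le m$, a \emph{$j$-block} is a connected component of what
remains of $\Reals$ after deleting the points of level greater than $j$.
A $j$-block $v$ \emph{owns} the points of level exactly $j$ that lie in it,
and $\ell(v)$ is their number. For $j\ge1$, these points divide $v$ into
$\ell(v)+1$ parts, which are $(j-1)$-blocks and are called the
\emph{children} of $v$.
\end{defi}

Blocks with different indices $j$ are regarded as different even if they are
equal as sets. The blocks form a rooted tree. Its root is the only
$m$-block, and its leaves are the $0$-blocks, which we call \emph{gaps}.
A gap owns no point and has no children.

\begin{clai}\label{claim:colors}
If levels can be assigned online so that no block ever owns more than three
points, then a unique-maximum coloring with respect to intervals can be
maintained with $3m$ colors.
\end{clai}
\begin{proof}
Give a new point of level $j$ a color from $\{3j-2,3j-1,3j\}$ that differs
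from the colors of the other points owned by its $j$-block. Later insertions
only subdivide blocks, so the points owned by a block always have distinct
colors. If the highest level in an interval is $j$, then the interval lies
in one $j$-block. Its points of level $j$ therefore have distinct colors,
and one of these is the largest color in the interval.
\end{proof}

\subsection{Weighted block trees}

The algorithm stores some auxiliary data in the tree of blocks. Unlike the
levels, these data may change over time.

\begin{defi}\label{def:types}
In every block that owns a point, one owned point is designated as the
\emph{core}, and we require that the block owns at most one point on each
side of the core. A child of a block $v$ is \emph{outer} if it is separated
from the core of $v$ by another point owned by $v$, and \emph{inner}
otherwise. In particular, the only child of a block that owns no point is
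inner. Each outer block is designated as either \emph{free} or
\emph{locked}, and we require that a locked block owns at most one point.
\end{defi}

Thus every block other than the root has one of three \emph{types}: inner,
free or locked. The root has no type, and in particular it is not locked.
All children of a locked block are inner.

\begin{example}
A block that owns three points is divided as follows.
\[
 \underbrace{\hspace{4em}}_{\text{outer}}\ \bullet\
 \underbrace{\hspace{4em}}_{\text{inner}}\
 \overset{\text{core}}{\bullet}\
 \underbrace{\hspace{4em}}_{\text{inner}}\ \bullet\
 \underbrace{\hspace{4em}}_{\text{outer}}
\]
\end{example}

\begin{defi}\label{def:weights}
Every block $v$ has two non-negative real \emph{weights} $x(v)$ and $y(v)$,
and we put $w(v)=x(v)+y(v)$. A block $c$ other than the root, with weights
$x$ and $y$, makes the following \emph{contribution} to its parent:
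\[
 \bigl(\hx(c),\hy(c)\bigr)=
 \begin{cases}
  \bigl(F(x),\ \tfrac{10}{11}y\bigr) & \text{if $c$ is inner,}\\[2pt]
  \bigl(x+4,\ y\bigr)                & \text{if $c$ is free,}\\[2pt]
  \bigl(\tfrac{21}{20}x,\ 2y\bigr)   & \text{if $c$ is locked,}
 \end{cases}
\]
where
\begin{equation}\label{eq:F}
 F(x)=\max\bigl(\tfrac{10}{11}x,\ x-10\bigr)
     =\tfrac{10}{11}x+\tfrac1{11}(x-110)_+ .
\end{equation}
We put $\hw(c)=\hx(c)+\hy(c)$. The \emph{demands} of a block $v$ are
\[
 X(v)=\sum_c\bigl(\hx(c)-2\bigr)_+
 \qquad\text{and}\qquad
 W(v)=\Bigl(\ell(v)-1+\sum_c\hw(c)\Bigr)_+ ,
\]
where the sums are over the children of $v$. The tree is \emph{valid} if it
meets the requirements of definition~\ref{def:types} and every block $v$
satisfies
\[
 x(v)\ge X(v)\qquad\text{and}\qquad w(v)\ge W(v).
\]
\end{defi}

In a valid tree no block owns more than three points. We will show that ten
units of weight in a gap, of either kind, pay for inserting a point there.
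Weight added to a gap raises the demands of its ancestors, and the added
amount must shrink exponentially on its way to the root. This is the reason
for having two kinds of weight. An addition to $y$ shrinks at inner blocks
but grows at locked ones. An addition to $x$ will be seen to shrink whenever
it passes through a locked block together with its child. Neither shrinks at
free blocks, but the term $+4$ limits how many of those a path to the root
can contain.

\begin{obs}\label{obs:basic}
Contributions and demands have the following properties.
\begin{itemize}
\item[(i)] An inner block $c$ satisfies $\hx(c)\le x(c)$, $\hy(c)\le y(c)$
and $\hw(c)\ge\frac{10}{11}w(c)$. If an outer block becomes inner and keeps
its weights, then neither $\hx$ nor $\hy$ increases.
\item[(ii)] Every block $v$ satisfies $X(v)\le W(v)$.
\end{itemize}
\end{obs}
\begin{proof}
Part (i) follows from the definition. For (ii), a gap has $X=W=0$. If
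$\ell(v)\ge1$, then $W(v)\ge\sum_c\hx(c)\ge X(v)$. In the remaining case $v$
has one child $c$, and $W(v)=(\hw(c)-1)_+\ge(\hx(c)-2)_+=X(v)$.
\end{proof}

The next observation tells us how to share the weights of a block between
two pieces.

\begin{obs}\label{obs:share}
Let $x,y\ge0$, $0\le X^-\le W^-$ and $0\le X^+\le W^+$. Suppose that
$X^-+X^+\le x$ and $W^-+W^+\le x+y$. Then there are $x^\pm,y^\pm\ge0$ with
\[
 x^\pm\ge X^\pm,\qquad x^\pm+y^\pm=W^\pm,\qquad
 x^-+x^+\le x,\qquad y^-+y^+\le y .
\]
\end{obs}
\begin{proof}
The number $\min(x,W^-+W^+)$ lies between $X^-+X^+$ and $W^-+W^+$. Write it
as $x^-+x^+$ with $X^\pm\le x^\pm\le W^\pm$, and put $y^\pm=W^\pm-x^\pm$.
Then $y^-+y^+=(W^-+W^+-x)_+\le y$.
\end{proof}

\subsection{Choosing the level of a new point}

\begin{lemma}\label{lemma:insert}
Suppose that the tree is valid, that its root has $w<10$, and that a new
point $p$ lies in a gap with $w\ge10$. Then we can give $p$ a level in
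$\{1,\dots,m\}$ and update cores, types and weights so that the new tree is
valid and the weights of the root are unchanged.
\end{lemma}

\begin{proof}
Let $v_j$ be the $j$-block that contains $p$, for $0\le j\le m$. Let $v_j^-$
and $v_j^+$ be its \emph{pieces} to the left and to the right of $p$. If $p$
receives level $j$, then $v_0,\dots,v_{j-1}$ are replaced by their pieces,
and all other blocks remain.

We go up from $v_0$. We say that $v_j$ has been \emph{cut} if we have
equipped the subtrees rooted at $v_j^-$ and $v_j^+$ with cores, types and
weights so that both subtrees are valid and the savings
\[
 \Delta_x(v_j)=x(v_j)-x(v_j^-)-x(v_j^+),\qquad
 \Delta_y(v_j)=y(v_j)-y(v_j^-)-y(v_j^+)
\]
are non-negative and satisfy
\begin{equation}\label{eq:saving}
 \Delta_x(v_j)+\Delta_y(v_j)\ge10,
 \quad\text{or}\quad
 v_j\text{ is locked and }\Delta_y(v_j)\ge5 .
\end{equation}
The types of the two pieces themselves are decided in the next step.

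We cut $v_0$ by giving both pieces zero weights. The root cannot be cut,
because it is not locked and has $w<10$. So it is enough to prove the
following for $1\le j\le m$: if $c=v_{j-1}$ has been cut, then we can either
cut $v=v_j$, or finish by giving $p$ level $j$.

Let $X$ and $W$ be the demands of $v$ in the original tree. If $v$ has a
core, we assume by symmetry that $c$ lies to the right of it. Whenever we
cut $v$, it will have a core, and this point will become the core of $v^-$.
The children of $v$ other than $c$ keep their weights and their subtrees,
and they keep their types unless we say otherwise. Note that the positive
part in the definition of the demand $W(\cdot)$ can be dropped for any block
that owns a point.

By observations \ref{obs:basic}(ii) and \ref{obs:share}, if
\begin{equation}\label{eq:goal}
 X(v^-)+X(v^+)\le X
 \qquad\text{and}\qquad
 W(v^-)+W(v^+)\le W-d
\end{equation}
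for some $d\ge0$, then $v^-$ and $v^+$ can be given weights that meet their
demands, with non-negative savings of sum at least $d$. In particular,
\eqref{eq:goal} with $d=10$ allows us to cut $v$.

\medskip\noindent
\emph{Case 1: $c$ is outer.}
All points owned by $v$ go to $v^-$. The piece $c^-$ is an outer child of
$v^-$, and we give it the type of $c$. This is allowed because
$\ell(c^-)\le\ell(c)$. The piece $c^+$ is the only child of $v^+$, so it is
inner. By observation~\ref{obs:basic}(i),
\begin{align*}
 \hx(c^-)+\hx(c^+)&\le\hx(c)-\Delta_x(c),\\
 \hy(c^-)+\hy(c^+)&\le
  \begin{cases}
   \hy(c)-\Delta_y(c)  &\text{if $c$ is free,}\\
   \hy(c)-2\Delta_y(c) &\text{if $c$ is locked.}
  \end{cases}
\end{align*}
Under either alternative of \eqref{eq:saving} for $c$, this gives
$\hw(c^-)+\hw(c^+)\le\hw(c)-10$. Using \eqref{eq:super} and
$W(v^+)\le\hw(c^+)$, we obtain \eqref{eq:goal} with $d=10$, and we cut $v$.

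\medskip
In all other cases $c$ is inner, so $\Delta_x(c)+\Delta_y(c)\ge10$. If both
pieces of $c$ are made inner, then \eqref{eq:super} and \eqref{eq:F} give
\begin{equation}\label{eq:inner}
 \hx(c^-)+\hx(c^+)\le\hx(c)
 \qquad\text{and}\qquad
 \hw(c^-)+\hw(c^+)\le\hw(c)-\tfrac{100}{11}.
\end{equation}
By \eqref{eq:super}, the two pieces together then add no more to the demands
$X(\cdot)$ than $c$ did. This proves the first inequality of \eqref{eq:goal}
wherever we need it below.

\medskip\noindent
\emph{Case 2: $v$ owns no point.}
Give $p$ level $j$ and make it the core of $v$, with inner children $c^-$
and $c^+$. This is allowed even if $v$ is locked. The first demand of $v$
does not increase, and the second becomes
$\hw(c^-)+\hw(c^+)\le\hw(c)-1\le W$. So $v$ keeps its weights and its type,
and we are finished.

\medskip\noindent
\emph{Case 3: $c$ lies between the core and another point $q$ owned by $v$.}
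Make $q$ the core of $v^+$. Both pieces of $c$ are inner. The child to the
right of $q$ becomes inner too, which does not increase its contribution.
Both pieces of $v$ own a point, and
\[
 \bigl(\ell(v^-)-1\bigr)+\bigl(\ell(v^+)-1\bigr)=\bigl(\ell(v)-1\bigr)-1 .
\]
By \eqref{eq:inner}, we have \eqref{eq:goal} with $d=\frac{100}{11}+1>10$,
and we cut $v$.

\medskip\noindent
\emph{Case 4: $v$ owns no point to the right of its core, and $w(c^+)\ge1$.}
All points owned by $v$ go to $v^-$, and both pieces of $c$ are inner. Since
$\hw(c^+)\ge\frac{10}{11}$, we have
\[
 W(v^+)=\bigl(\hw(c^+)-1\bigr)_+\le\hw(c^+)-\tfrac{10}{11}.
\]
By \eqref{eq:inner}, we have \eqref{eq:goal} with
$d=\frac{100}{11}+\frac{10}{11}=10$, and we cut $v$.

\medskip\noindent
\emph{Case 5: $v$ owns no point to the right of its core, and $w(c^+)<1$.}
Here $\ell(c^+)-1\le W(c^+)\le w(c^+)<1$, so $c^+$ owns at most one point
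and may be locked. Consider giving $p$ level $j$, with $c^-$ as an inner
child of $v$ and $c^+$ as a locked child. Let $X'$ and $W'$ be the demands
that $v$ would then have. As a locked block, $c^+$ has $\hw(c^+)<2$, so it
adds nothing to $X'$ and less than $2$ to $W'$. The point $p$ adds $1$ to
$W'$. By \eqref{eq:inner},
\[
 X'\le X\qquad\text{and}\qquad W'\le W-\tfrac{100}{11}+3<W-4 .
\]
There are three possibilities.
\begin{itemize}
\item[(i)] $v$ is not locked. We make this insertion, $v$ keeps its weights
and its type, and we are finished.

\item[(ii)] $v$ is locked and $x(v)\ge X'+4$. We make this insertion,
decrease $x(v)$ by $4$, and declare $v$ free. Both demands of $v$ are still
met. In terms of its old weights $x$ and $y$, its contribution changes from
$(\frac{21}{20}x,2y)$ to $(x,y)$. So the demands of its parent do not
increase, and we are finished.

\item[(iii)] $v$ is locked and $x(v)<X'+4$. We do not make the insertion.
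Instead we form $v^-$ and $v^+$ as in case~4, with both pieces of $c$ inner.
By \eqref{eq:inner} and $W(v^+)\le\hw(c^+)$, we have \eqref{eq:goal} with
$d=9$. So the pieces of $v$ can be given weights that meet their demands,
with non-negative savings of sum at least $9$. Since $c^+$ added nothing to
$X'$, we have
\[
 x(v^-)\ge X(v^-)=X'>x(v)-4 .
\]
Hence $\Delta_x(v)<4$, and so $\Delta_y(v)>5$. The second alternative of
\eqref{eq:saving} holds, and $v$ has been cut.
\end{itemize}

When we finish, the only one of $v_j,\dots,v_m$ whose weights may have
changed is the locked block $v$ of case~5(ii). It is not the root.
\end{proof}

\subsection{Adding weight to a gap}

\begin{lemma}\label{lemma:deposit}
Suppose that the tree is valid and that its root has $w<10$. For any gap
$g$, we can change weights and types so that the tree stays valid,
$w(g)\ge10$, and the value of $w$ at the root increases by at most
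$11\cdot2^{-m/900}$.
\end{lemma}

\begin{proof}
Let $g=v_0,v_1,\dots,v_m$ be the path from $g$ to the root. First declare
free every locked block on this path with $x\ge80$. For such a block
$x+4\le\frac{21}{20}x$, so no contribution increases and the tree stays
valid. Now let $a$, $b$ and $k$ be the numbers of inner, free and locked
blocks among $v_0,\dots,v_{m-1}$.

By validity, $x(v_{j+1})\ge\hx(v_j)-2$. Thus $x(v_{j+1})-x(v_j)$ is at least
$-12$ if $v_j$ is inner, at least $2$ if $v_j$ is free, and at least $-2$ if
$v_j$ is locked. Summing over $j$ gives $2b-12a-2k\le x(v_m)<10$. Since
$a+b+k=m$, it follows that
\begin{equation}\label{eq:count}
 m<7a+2k+5 .
\end{equation}

Choose one of the two kinds of weight, $x$ or $y$, and increase that weight
of $v_0$ by $\delta_0=10$. For $j=0,\dots,m-1$ in turn, let $\delta_{j+1}$
be the resulting increase in the contribution of $v_j$, and increase the
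same weight of $v_{j+1}$ by $\delta_{j+1}$. Each demand of $v_{j+1}$ grows
by at most $\delta_{j+1}$, and $X(v_{j+1})$ does not change if we chose $y$.
So the resulting tree is valid. We estimate $\delta_m$ for both choices.

If we choose $y$, then
\begin{equation}\label{eq:ycost}
 \delta_m=10\cdot\bigl(\tfrac{10}{11}\bigr)^a\,2^k .
\end{equation}

If we choose $x$, then $\delta_{j+1}=\frac{21}{20}\delta_j$ when $v_j$ is
locked, and $\delta_{j+1}\le\delta_j$ otherwise. Pair every locked block
$v_j$, $j\ge1$, with its child $v_{j-1}$. This child is inner, so the pairs
are disjoint. Before the increase we had
\[
 \tfrac{10}{11}x(v_{j-1})\le\hx(v_{j-1})\le x(v_j)+2<82,
\]
and so $x(v_{j-1})<91$. The function $F$ has slope $\frac{10}{11}$ on
$[0,110]$. Therefore, as long as $\delta_{j-1}\le19$, we have
\[
 \delta_{j+1}=\tfrac{21}{20}\cdot\tfrac{10}{11}\,\delta_{j-1}
             =\tfrac{21}{22}\,\delta_{j-1}.
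\]
The only unpaired block that can enlarge the increment is a locked $v_0$,
which turns $10$ into $10.5$. By induction along the path, the increment
entering each pair is thus at most $10.5$, and each pair multiplies it by
$\frac{21}{22}$. There are $k-1$ pairs if $v_0$ is locked, and $k$ pairs
otherwise. In both cases
\begin{equation}\label{eq:xcost}
 \delta_m\le11\cdot\bigl(\tfrac{21}{22}\bigr)^k .
\end{equation}

If $k\ge m/60$, we choose $x$. As $(\frac{22}{21})^{15}>2$, inequality
\eqref{eq:xcost} gives $\delta_m\le11\cdot2^{-m/900}$.

If $k<m/60$, we choose $y$. By \eqref{eq:count} we have
$a>\frac{29}{210}m-\frac57$, and so
\[
 k-\frac{2a}{15}<\frac{m}{60}-\frac{29m}{1575}+\frac2{21}
 <-\frac{m}{900}+\frac2{21}.
\]
As $(\frac{11}{10})^{15}>4$ and $10\cdot2^{2/21}<11$, equation
\eqref{eq:ycost} gives
$\delta_m\le10\cdot2^{k-2a/15}<11\cdot2^{-m/900}$.
\end{proof}

\subsection{Upper bound for the number of colors}

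\begin{theorem}\label{thm:main}
There is a deterministic online algorithm that maintains a unique-maximum
coloring of $n$ points on a line with respect to intervals, using
$O(\log n)$ colors. If $n$ is known in advance, then $3\ceil{900\log(2n)}$
colors suffice.
\end{theorem}

\begin{proof}
By observation~\ref{obs:phases}, it is enough to prove the second statement.
Put $m=\ceil{900\log(2n)}$. Before any point arrives, the tree is a path of
$m+1$ blocks, and it is valid with all weights equal to zero.

When a point arrives, apply lemma~\ref{lemma:deposit} to the gap that
contains it, and then choose its level by lemma~\ref{lemma:insert}. The
first step increases $w$ at the root by at most
$11\cdot2^{-m/900}\le\frac{11}{2n}$, and the second leaves it unchanged.
During $n$ insertions the root therefore always has $w\le\frac{11}{2}<10$,
so both lemmas apply every time. The tree stays valid, and hence no block
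ever owns more than three points. Claim~\ref{claim:colors} gives a
unique-maximum coloring with $3m$ colors.
\end{proof}

Even offline, a conflict-free coloring of $n$ points needs
$\floor{\log n}+1$ colors \cite{ELRS}. This gives the following.

\begin{corollary}
For points on a line with respect to intervals, the optimal number of colors
of a deterministic online algorithm is $\Theta(\log n)$, both for
conflict-free and for unique-maximum coloring.
\end{corollary}

\begin{remark}
The proofs of the two lemmas are explicit procedures that examine only the
blocks containing the new point and their children. An insertion therefore
takes $O(\log n)$ comparisons and arithmetic operations.
\end{remark}

\begin{remark}\label{rem:skiplist}
For known $n$, use the levels as the heights of the elements in a skip list.
There are $O(\log n)$ levels, and between two consecutive elements of height
greater than $j$ there are at most three of height $j$. So every search
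takes $O(\log n)$ steps. The deterministic skip lists of Munro, Papadakis
and Sedgewick \cite{MPS} maintain a similar property by changing the heights
of old elements. The proof of theorem~\ref{thm:main} shows that insertions
can be handled without any such change.
\end{remark}

\section{Halfplanes and unit disks}\label{sec:halfplanes}

On a line, the adversary must choose the position of a point in the order
before seeing its color. With halfplanes, the adversary can in effect choose
it afterwards. We say that a linear order on a finite set $P\subset\Reals^2$
is \emph{realizable} if some non-zero linear function is strictly increasing
along it. Every initial segment of a realizable order is the intersection of
$P$ with a halfplane.

\begin{lemma}\label{lemma:far}
Given a realizable order on $P$, there is a point $p\notin P$ such that all
$|P|+1$ orders obtained by inserting $p$ into it are realizable.
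\end{lemma}

\begin{proof}
Let $\varphi$ be a non-zero linear function that increases along the given
order $q_1,\dots,q_t$, and choose numbers
\[
 s_0<\varphi(q_1)<s_1<\dots<\varphi(q_t)<s_t .
\]
Let $\psi$ be a linear function independent of $\varphi$. For $L>0$, let $p$
be the point with $\varphi(p)=0$ and $\psi(p)=L$, and put
$\varphi_i=\varphi+(s_i/L)\psi$ for $0\le i\le t$. Then $\varphi_i\ne0$ and
$\varphi_i(p)=s_i$, while $\varphi_i(q_j)\to\varphi(q_j)$ as $L\to\infty$.
For large $L$ we thus have $p\notin P$, and each $\varphi_i$ realizes the
order in which $p$ is preceded by exactly $q_1,\dots,q_i$.
\end{proof}

\begin{theorem}\label{thm:halfplanes}
Consider a deterministic online algorithm that colors points in the plane
with respect to halfplanes, or with respect to unit disks, and let $n\ge1$.
\begin{itemize}
\item[(a)] If it maintains a unique-maximum coloring, then it uses $n$
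colors on some sequence of $n$ points.
\item[(b)] If it maintains a conflict-free coloring, then it uses at least
$\sqrt{2n}-\frac12$ colors on some sequence of $n$ points.
\end{itemize}
\end{theorem}

\begin{proof}
We start with halfplanes. The adversary keeps a realizable order on the
points presented so far. In each step it presents the point $p$ given by
lemma~\ref{lemma:far}, looks at the color of $p$, and then decides where to
insert $p$ into the order.

For (a), the adversary keeps the points in increasing order of color.
Suppose that the colors so far are distinct, and that $p$ receives the color
of an earlier point $q$. The order in which $p$ immediately follows $q$ is
realizable. Its initial segment ending with $p$ is a hyperedge in which the
largest color occurs twice, a contradiction. So every point receives a new
color.

For (b), say that a point has \emph{rank} $j$ if it is the $j$th point to
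receive its color. The adversary keeps the points in non-increasing order of
rank. After $n$ steps, let $n_1\le\dots\le n_k$ be the sizes of the color
classes. For $1\le j\le n_k$, the points of rank at least $j$ form a
non-empty initial segment, and hence a hyperedge. It contains
$(n_i-j+1)_+$ points of the $i$th class. Some color occurs in it exactly
once, so some class has size exactly $j$. As all the sizes $1,\dots,n_k$
occur, we have $n_i\le i$ for every $i$. Thus $n\le k(k+1)/2$, which gives
$k\ge\sqrt{2n}-\frac12$.

For unit disks, fix one point $p$ for every possible application of
lemma~\ref{lemma:far}, independently of the algorithm. The adversary has
finitely many choices in each step, so all points that it might present in
$n$ steps lie in a finite set $Q$. For all sufficiently large $r$, every
subset of $Q$ that is cut off by a halfplane is also cut off by a disk of
radius $r$. After scaling $Q$ by $1/r$, both strategies work for unit disks.
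\end{proof}

\section{Discussion and open problems}\label{sec:conclusion}

We have not tried to optimize the constant in theorem~\ref{thm:main}. It is
far from the lower bound of about $1.29\log n$ in \cite{BCS}, which holds
even when the whole insertion sequence is known in advance. We do not know
whether the optimal constants for unique-maximum and conflict-free coloring
differ in the online setting.

For halfplanes and unit disks, theorem~\ref{thm:halfplanes} determines the
deterministic online unique-maximum number exactly, but leaves the
conflict-free number between $\Omega(\sqrt n)$ and $n$. A conflict-free
algorithm with $o(n)$ colors would separate the two notions for a natural
geometric family, in an online version of the question raised in \cite{CKP}.

Finally, deterministic online algorithms with $O(\log^3 n)$ colors are known
for points with respect to nearly equal axis-parallel rectangles \cite{CKS},
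and for intervals with respect to points \cite{Abam}. It would be
interesting to know whether weights like those of
section~\ref{sec:intervals} give $O(\log n)$ colors in these two cases.

\end{document}
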